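\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\mb}{\bar m}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Upper bounds on lepton flavor violating Higgs boson decays\\ for arbitrary seesaw spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest lepton flavor violating Higgs decay rates in seesaw models have so far been estimated from scans and special textures. We derive analytic bounds and show how closely they can be reached. In the SM-seesaw, the complete one-loop amplitude is bounded for any number of Majorana neutrinos heavier than the Higgs boson, with any splittings and phases, and to all orders in their mixing. Present mixing limits and $\|Y_\nu\|^2\le4\pi$ give $BR(H\to\tau\mu)<7.6\times10^{-10}$ and $BR(H\to\tau e)<6.0\times10^{-9}$. Explicit models come within factors of about $1.3$ and $1.2$ of these values. We also show that the usual reduction to two singlets fails in general: at equal mixings, four singlets can give an amplitude larger by an arbitrary factor. In the MSSM-seesaw with heavy superpartners, we bound the heavy Higgs rates to all orders in slepton mixing, with the $\tan\beta$ enhanced corrections resummed. For real mass parameters, same-sign gaugino masses and $|\mu|\le4m_{\tilde\tau_R}$, the supremum of $\Gamma(A^0\to\tau\mu)/\Gamma(A^0\to\tau\tau)$ over all spectra is found in closed form. It is $1.3\times10^{-2}$ at $\tan\beta=50$.
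\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved. The seesaw mechanism explains the small neutrino masses by adding singlet Majorana fermions to the Standard Model (SM-seesaw) or to its minimal supersymmetric extension (MSSM-seesaw). In both cases loops transmit flavor violation to the charged leptons and induce lepton flavor violating Higgs decays (LFVHD). Since the number of singlets and their couplings are unknown, the rates cannot be predicted. We ask how large they can be.

In the SM-seesaw these decays were first studied by Pilaftsis~\cite{Pil}. Arganda, Curiel, Herrero and Temes~\cite{ACHT} computed the full one-loop amplitudes in both models and evaluated them in selected scenarios with three singlets. Later work treated the inverse seesaw~\cite{AHMW,AHMMS}, the effective theory~\cite{CF,ZZ} and CP phases~\cite{Abada}. Two analyses are closest to ours. Marcano and Morales~\cite{MM} obtained a large-mass vertex for any number of singlets, keeping only propagators that conserve lepton number, and estimated maximal rates from it. Hern\'andez-Tom\'e, Illana and Masip~\cite{HIM} kept the Majorana effects in a model with two singlets, which they argued to be representative of the general case. They found that these effects do not raise the maximum, and quoted $BR(H\to\tau e)<1.4\times10^{-8}$. For other processes, Ilakovac~\cite{Ila} had already combined mixing and perturbativity limits to bound the effects of heavy Dirac singlets.

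None of these works proves a bound on LFVHD for a general Majorana spectrum. The obstacle is a term with two lepton number violating propagators, whose kernel grows without limit with the mass ratios. We write this term as a quadratic form and control it with the seesaw relation and a matrix inequality. The outcome, Eq.~(\ref{main}), bounds the unexpanded one-loop amplitude. It contains neither the number of singlets nor their masses.

In the MSSM-seesaw, Ref.~\cite{ACHT} found non-decoupling rates up to $BR(H^0\to\tau\bar\mu)\sim10^{-5}$. It left open whether other parameters, or a larger $\tan\beta$ with resummation, could give $10^{-4}$. Brignole and Rossi~\cite{BR} had found examples of order $10^{-4}$ for generic slepton masses, without resummation; see also Ref.~\cite{AHMS}. Aloni, Nir and Stamou~\cite{ANS} maximized the bino contribution for the light Higgs boson. The effective couplings~\cite{BK,BR} and the method of resummation~\cite{CGNW,CHR} are known. Our contribution is the analytic maximization over mixing angles and superpartner masses, Eqs.~(\ref{susy}) and (\ref{sup}).

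Section II collects the exact relations obeyed by the neutrino masses and mixings. Sections III and IV treat the SM-seesaw and the MSSM-seesaw, and Section V concludes. The loop functions and the estimates needed in the proofs are in the appendices. All numbers are evaluations of closed formulas.

\section{Neutrino masses and mixings in the general seesaw}

We take $n$ singlets and diagonal charged lepton masses. With $m_D=vY_\nu$ and $v=174$ GeV,
\begin{equation}
M^\nu=\begin{pmatrix}0&m_D\\ m_D^T&m_M\end{pmatrix}=U^*\,{\rm diag}(m_\nu,m_N)\,U^\dagger .
\end{equation}
Let $B$ consist of the first three rows of the unitary matrix $U^*$, and let $C=B^\dagger B$. Then $BB^\dagger=1$ and $BC=B$. The $3\times n$ block of $B$ that belongs to the heavy states is called $\Theta$, and $m_N$ is the diagonal matrix of their physical masses.

As in Ref.~\cite{HIM}, we set the sub-eV masses $m_\nu$ to zero. (If a tree-level light mass is tuned against its one-loop correction, it affects LFVHD only at two-loop order.) The upper left blocks of $M^\nu$ and $M^\nu M^{\nu\dagger}$ then give, with no expansion in the mixing,
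\begin{equation}
\Theta m_N\Theta^T=0,\qquad \Theta m_N^2\Theta^\dagger=m_Dm_D^\dagger. \label{sum}
\end{equation}
Conversely, any $\Theta$ with $\Theta\Theta^\dagger\le1$ that obeys the first relation defines a seesaw model. To see this, complete the rows of $(\sqrt{1-\Theta\Theta^\dagger},\Theta)$ to a unitary matrix.

Our bound will depend only on
\begin{equation}
\theta_k^2=(\Theta\Theta^\dagger)_{kk},\qquad \theta^2=\theta_e^2+\theta_\mu^2+\theta_\tau^2,\qquad \mb\ge\|m_D\|,
\end{equation}
where the matrix norm is the largest singular value. Unlike a limit on each entry of $Y_\nu$, this measure of perturbativity is basis independent.

For numerical estimates we take $\mb^2=4\pi v^2$ and the 95\% C.L. upper limits of the general seesaw fit~\cite{fit}, in whose notation $\theta_k^2=2\eta_{kk}$:
\begin{equation}
\theta_e^2\le2.8\times10^{-3},\quad \theta_\mu^2\le2.8\times10^{-4},\quad
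\theta_\tau^2\le1.78\times10^{-3},\quad \theta^2\le4.2\times10^{-3}. \label{data}
\end{equation}
That fit treats the heavy neutrinos at tree level in the flavor conserving observables. It enters our numbers but not our derivations.

\section{Flavor violating Higgs decays in the SM-seesaw}

\subsection{The one-loop amplitude}

We assume $m_{N_i}\ge m_H$ for all $i$, and work to first order in the mass of the heavier lepton $\ell_k$, neglecting that of $\ell_l$. We put $x_i=m_i^2/m_W^2$ for each neutrino, and $h=m_H^2/m_W^2$. For $m_H=125.2$ GeV and $m_W=80.37$ GeV, $2.42<h<2.43$.

For each charge state a single chirality contributes. Its coupling is the tree-level one, $m_{\ell_k}/(\sqrt2v)$, times $V_{kl}/(32\pi^2v^2)$. Summing the two charge states, as we do throughout,
\begin{align}
BR(H\to\ell_k\ell_l)&=BR(H\to\ell_k\bar\ell_k)\,\frac{|V_{kl}|^2}{(32\pi^2v^2)^2},\label{BR}\\
V_{kl}&=4m_W^2\sum_{i,j=1}^{3+n}B_{ki}B_{lj}^*
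\left[\delta_{ij}F(x_i)+C_{ij}F_D(x_i,x_j)+C^*_{ij}F_M(x_i,x_j)\right].
\end{align}
The functions $F$, $F_D$ and $F_M$ are known~\cite{Pil,ACHT,HIM} and are given in Appendix A. They satisfy $F_D(0,0)=F_M(x,0)=F_M(0,x)=0$. Using $BB^\dagger=1$ and $BC=B$ to remove the light states, we get for $k\ne l$
\begin{equation}
\frac{V_{kl}}{4m_W^2}=\sum_i\Theta_{ki}\Theta_{li}^*\,\phi(x_i)
+\sum_{i,j}\Theta_{ki}\Theta_{lj}^*\left[C_{ij}K(x_i,x_j)+C_{ij}^*F_M(x_i,x_j)\right]. \label{heavy}
\end{equation}
From now on the sums run over heavy states, on which $C=\Theta^\dagger\Theta$. We have defined
\begin{align*}
\phi(x)&=F(x)-F(0)+F_D(x,0)+F_D(0,x),\\
K(x,y)&=F_D(x,y)-F_D(x,0)-F_D(0,y).
\end{align*}

The leading parts of $K$ and $F_M$ at large masses are
\begin{align}
4K^0&=2xy\,\frac{x-y+(x-2y)\ln(x/y)}{(x-y)^2},\label{K0}\\
4F_M^0&=\sqrt{xy}\left[\left(\tfrac32-y\partial_y\right)d(x/y)+1+\tfrac12\ln x+\tfrac32\ln y\right],\label{M0}
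\end{align}
where
\begin{equation}
d(z)=d(1/z)=\frac{z+1}{z-1}\ln z-2 .
\end{equation}
We do not discard the remainders. Appendix A proves that for all $x,y\ge h$,
\begin{align}
4|\phi(x)|&\le h\ln(150+14x),\label{phib}\\
|K-K^0|+|F_M-F_M^0|&\le12+0.3(\sqrt x+\sqrt y).\label{remb}
\end{align}

We next write $K^0$ and $F_M^0$ as scalar products. For functions of $s>0$ define
\begin{equation}
(p,q)=\int_0^\infty\frac{ds}{s}\,pq,\quad \cD=3+2s\frac{d}{ds},\quad
f_M=\frac{M^2}{M^2+s},\quad \psi_M=\frac{M\sqrt s}{M^2+s}. \label{defs}
\end{equation}
Then $s f_M'=-\psi_M^2$ and $\cD\psi_M=2(1+f_M)\psi_M$. With $f_M\in(0,1)$ as the integration variable one finds
\begin{equation}
\|\psi_M\|^2=1,\qquad(\psi_M,\cD\psi_M)=3,\qquad\|\cD\psi_M\|^2=\tfrac{28}3. \label{psin}
\end{equation}
Let a subscript $i$ stand for $M=m_{N_i}$. Integration by partial fractions gives
\begin{equation}
4K^0(x_i,x_j)=\sqrt{x_ix_j}\,(\psi_i,\cD\psi_j),\qquad d(x_i/x_j)=\|f_i-f_j\|^2 .
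\end{equation}
Choose any mass $\Lambda$ and put $\gamma_i=f_i-f_\Lambda$, which is square integrable. Since $x_j\partial_{x_j}f_j=-sf_j'$,
\[
\left(\tfrac32-x_j\partial_{x_j}\right)d(x_i/x_j)
=\tfrac32\|\gamma_i-\gamma_j\|^2-2(\gamma_i-\gamma_j,\,s\gamma_j'+sf_\Lambda')
=-(\gamma_i,\cD\gamma_j)+\dots
\]
Each omitted term depends on only one of the indices $i,j$. Such terms, including the last three in Eq.~(\ref{M0}), drop out of Eq.~(\ref{heavy}). The reason is that the sum over the other index gives $\Theta m_N\Theta^T=0$ or its conjugate. The contribution of $K^0$ and $F_M^0$ to $V_{kl}$ is therefore
\begin{equation}
W_{kl}=\sum_{i,j}\Theta_{ki}\Theta^*_{lj}\left[X_{ij}(\psi_i,\cD\psi_j)-X_{ij}^*(\gamma_i,\cD\gamma_j)\right],
\qquad X=m_N\Theta^\dagger\Theta m_N . \label{W}
\end{equation}
The second term does not depend on $\Lambda$, since it equals
\begin{equation}
-\int_0^\infty\frac{ds}{s}\,(S\,\cD S^\dagger)_{kl},\qquad S(s)=\Theta\,{\rm diag}(m_{N_i}f_i)\,\Theta^T. \label{S}
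\end{equation}
This is the term that is absent if only lepton number conserving propagators are kept. It vanishes when the heavy states form Dirac pairs.

\subsection{A bound for all spectra}

The nonzero eigenvalues of $X$ are those of $m_Dm_D^\dagger$, so $0\le X\le\mb^2$. This is enough for the first term of Eq.~(\ref{W}). For the second we need more. Set
\[
w_i=\frac{\theta^2m_{N_i}^2}{\mb^2},\qquad \rho_i=\frac{2w_i}{1+w_i},\qquad\rho={\rm diag}(\rho_i).
\]
By Eq.~(\ref{sum}) and $\Theta\Theta^\dagger\le\theta^2$,
\[
\Theta m_N\rho^{-1}m_N\Theta^\dagger=\tfrac12\,\Theta m_N^2\Theta^\dagger+\frac{\mb^2}{2\theta^2}\,\Theta\Theta^\dagger\le\mb^2 .
\]
Hence $\|\Theta m_N\rho^{-1/2}\|\le\mb$, that is, $0\le\rho^{-1/2}X\rho^{-1/2}\le\mb^2$. We can thus write
\begin{equation}
X=\frac{\mb^2}2(1+J_1),\qquad X^*=\frac{\mb^2}{2}\rho^{1/2}(1+J_2)\rho^{1/2},\qquad\|J_1\|,\|J_2\|\le1. \label{J}
\end{equation}

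We choose $\Lambda^2=12\mb^2/\theta^2$, so that $d_i\equiv\|\gamma_i\|^2=d(w_i/12)$. Appendix B shows that
\begin{equation}
(\gamma_i,\cD\gamma_i)=3d_i,\qquad \|\cD\gamma_i\|^2\le\tfrac{49}5\,d_i,\qquad
d(z)\le\tfrac12+\tfrac z{24}\quad(z\ge1). \label{dineq}
\end{equation}
Let $p_i=\rho_id_i$. For $w_i\le12$, the last inequality with $z=12/w_i$ gives $p_i\le1$. For $w_i\ge12$ we use it with $z=w_i/12$, together with $\rho_i\le2$. In both cases
\begin{equation}
p_i\le1+w_i/144. \label{p}
\end{equation}

Now insert Eq.~(\ref{J}) into Eq.~(\ref{W}). The unit matrices give $\frac32\mb^2\sum_i\Theta_{ki}\Theta_{li}^*(1-p_i)$. To the terms with $J_1$ and $J_2$ we apply the Cauchy--Schwarz inequality in the heavy index and in $s$. Equations~(\ref{psin}) and (\ref{dineq}) give
\[
\frac{2|W_{kl}|}{\mb^2}\le3\sum_i|\Theta_{ki}\Theta_{li}||1-p_i|+\sqrt{\tfrac{28}3}\,\theta_k\theta_l
+\tfrac7{\sqrt5}\Big(\sum_i|\Theta_{ki}|^2p_i\sum_j|\Theta_{lj}|^2p_j\Big)^{1/2}.
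\]
A second use of Cauchy--Schwarz yields $|W_{kl}|\le\mb^2\sqrt{\Omega_k\Omega_l}$, where
\[
\Omega_k=\sum_i|\Theta_{ki}|^2\,\tfrac12\Big[3|1-p_i|+\sqrt{\tfrac{28}3}+\tfrac7{\sqrt5}\,p_i\Big]
\le3.1\sum_i|\Theta_{ki}|^2\max(1,p_i).
\]
By Eq.~(\ref{sum}), $\sum_i|\Theta_{ki}|^2w_i\le\theta^2$. With Eq.~(\ref{p}) we conclude that
\begin{equation}
\Omega_k\le3.1\,(\theta_k^2+\theta^2/144).
\end{equation}

Two parts of Eq.~(\ref{heavy}) remain. The $\phi$ term contributes at most $\sqrt{L_kL_l}$ to $|V_{kl}|$, with $L_k=4m_W^2\sum_i|\Theta_{ki}|^2|\phi(x_i)|$. By Eq.~(\ref{phib}) and the concavity of the logarithm,
\[
L_k\le m_H^2\theta_k^2\ln\Big(150+\frac{14\mb^2}{\theta_k^2m_W^2}\Big).
\]
For the remainders in Eq.~(\ref{remb}) we use $|C_{ij}|^2\le C_{ii}C_{jj}$ and
\[
\sum_i|\Theta_{ki}|\sqrt{C_{ii}}\le\theta_k\theta,\qquad
\sum_i|\Theta_{ki}|\sqrt{C_{ii}}\,m_{N_i}\le\theta_k\sqrt{{\rm Tr}X}\le\sqrt3\,\theta_k\mb .
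\]
They contribute at most $\theta_k\theta_l\,(48\,\theta^2m_W^2+4.2\,\theta m_W\mb)$.

Adding the three parts and using Cauchy--Schwarz once more gives our main result. \emph{For any number of singlets, any masses $m_{N_i}\ge m_H$, and any mixings and phases,}
\begin{equation}
\boxed{\begin{gathered}
|V_{kl}|^2\le\Phi_k\Phi_l,\\
\Phi_k=3.1\,\mb^2\Big(\theta_k^2+\frac{\theta^2}{144}\Big)
+\theta_k^2\Big[m_H^2\ln\Big(150+\frac{14\mb^2}{\theta_k^2m_W^2}\Big)+4.2\,\theta m_W\mb+48\,\theta^2m_W^2\Big].
\end{gathered}} \label{main}
\end{equation}
Since $\theta^2\le3\mb^2/\min_i m_{N_i}^2$, this also shows that the decoupling observed in Ref.~\cite{ACHT} is uniform in $n$ and in the mass splittings at fixed $\mb$.

\subsection{Maximal rates and the role of Majorana masses}

To see how much is lost in Eq.~(\ref{main}), take one heavy Dirac neutrino: $n=2$, equal masses $M=\mb/\theta$, and rows $\Theta_k=\theta_k(1,i)/\sqrt2$. Then $W_{kl}=3\mb^2\theta_k\theta_l$, so the constant $3.1$ cannot be lowered below $3$. For $M\gg m_H$ and $\theta\ll1$ the full amplitude is the known one~\cite{AHMMS},
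\begin{equation}
V_{kl}\simeq\theta_k\theta_l\Big[3\mb^2+m_H^2\Big(\ln\frac{M^2}{m_W^2}-0.32\Big)\Big]. \label{dirac}
\end{equation}

The function $\Phi_k$ increases with $\theta$, and it is increasing and concave in $\theta_k^2$. Over the region (\ref{data}) we may therefore evaluate the bound at $\theta^2=4.2\times10^{-3}$ and $\theta_\tau^2=1.78\times10^{-3}$, with $\theta_\mu^2=2.8\times10^{-4}$ or $\theta_e^2=2.42\times10^{-3}$. This gives $\Phi_\tau\simeq2524$, $\Phi_\mu\simeq434$ and $\Phi_e\simeq3408$ in GeV$^2$, and the rates in Table~\ref{t1}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
Channel&Bound for all spectra, Eq.~(\ref{main})&One Dirac neutrino, Eq.~(\ref{dirac})\\\hline
$H\to\tau\mu$&$7.6\times10^{-10}$&$5.8\times10^{-10}$ ($M=13.6$ TeV)\\
$H\to\tau e$&$6.0\times10^{-9}$&$4.9\times10^{-9}$ ($M=9.5$ TeV)\\\hline
\end{tabular}
\caption{Branching ratios for $\mb^2=4\pi v^2$ and $BR(H\to\tau\bar\tau)=0.063$. In the last column the mixing of the third flavor is zero.}
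\label{t1}
\end{table}

The true maximum over all $n$, under the stated limits, lies between the two columns. Our numbers are below that of Ref.~\cite{HIM} because the inputs are tighter. (At its benchmark, Eqs.~(\ref{BR}) and (\ref{dirac}) give $1.5\times10^{-8}$ per charge state, while $1.4\times10^{-8}$ is quoted there for the channel.) The new information is that no enlargement of the heavy singlet sector can exceed the Dirac values by more than about 30\%.

This does not mean that two singlets represent the general case. Let $p=(e_k+e_l)/\sqrt2$, where $e_k$ is the unit vector of flavor $k$, and let $q$ be the unit vector of the third flavor. Take two degenerate pairs with masses $M_+>M_-\gg\mb>m_H$. For each sign $\sigma=\pm$, let the two columns of $\Theta$ be
\begin{equation}
\frac1{\sqrt2}\Big(\delta\,p+\frac{\sigma\mb}{\sqrt2M_\sigma}\,q\Big),\qquad
\frac i{\sqrt2}\Big(\delta\,p-\frac{\sigma\mb}{\sqrt2M_\sigma}\,q\Big).
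\end{equation}
Then $\Theta m_N\Theta^T=0$ and $\theta_k=\theta_l=\delta$. Also $\|m_D\|=\mb$ as long as $\delta^2(M_+^2+M_-^2)\le\mb^2$. The first term of Eq.~(\ref{W}) is of order $\delta^4$, whereas
\[
S=\frac{\delta\,\mb}{\sqrt2}\,(f_{M_+}-f_{M_-})(pq^T+qp^T).
\]
Equation~(\ref{S}) then gives
\begin{equation}
\lim_{\delta\to0}\frac{W_{kl}}{\theta_k\theta_l}=-\frac34\,\mb^2\,d(M_+^2/M_-^2). \label{four}
\end{equation}
The sign is opposite to the Dirac one, and the size exceeds $3\mb^2$ for $M_+>20M_-$. At fixed $M_-$, Eq.~(\ref{four}) behaves as $-\frac34\mb^2\ln M_+^2$. The $\phi$ term adds only $+\frac12m_H^2\ln M_+^2$, and the remainders stay bounded. Thus $|V_{kl}|/(\theta_k\theta_l)$ is unbounded, while $\theta$ tends to a nonzero constant.

For $n=2$, Eq.~(\ref{sum}) forces the two columns of $\Theta$ to be parallel. The ratio $|V_{kl}|/(\theta_k\theta_l)$ is then independent of their direction in flavor space, and Eq.~(\ref{main}) at $\theta_k^2=\theta_l^2=\theta^2/2$ bounds it. At equal $\theta_e,\theta_\mu,\theta_\tau$ and $\mb$, four singlets can therefore exceed every two-singlet model by an arbitrary factor. In particular, the term $\theta^2/144$ in Eq.~(\ref{main}) cannot simply be omitted.

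The enhancement needs small $\theta_k$ and $\theta_l$, which is why it does not lead to large rates. Like the Majorana case of Ref.~\cite{HIM}, the example also needs a tuning of the one-loop light neutrino masses.

\section{Flavor violating Higgs decays in the MSSM-seesaw}

\subsection{Effective interactions and their resummation}

In the high-scale MSSM-seesaw, the neutrino Yukawa couplings generate flavor mixing mainly in the doublet slepton mass matrix $m_{\tilde L}^2$. As in Ref.~\cite{ACHT}, we keep only this source. We let it be an arbitrary positive matrix with extreme eigenvalues $m_-^2$ and $m_+^2$, so that no approximation to the running is needed. We put $r=m_+/m_-$, $t=\tan\beta$, $m_R=m_{\tilde\tau_R}$ and
\begin{equation}
\epsilon_0=\frac{3g^2}{32\pi^2}\simeq4.03\times10^{-3},\qquad
\epsilon_1=\frac{g'^2}{16\pi^2}\le\frac29\,\epsilon_0 .
\end{equation}
Our assumptions are the following.
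\begin{itemize}
\item The superpartners are much heavier than $v$ and $m_{A^0}$. In this limit $\ell_j\to\ell_i\gamma$ decouples and LFVHD do not.
\item The masses $m_e$ and $m_\mu$ are neglected, as are loop corrections to the rates that are not enhanced by $t$. We take $2\le t<1/\epsilon_0$.
\item The parameter $\mu$ is real, $M_1,M_2>0$, and $|\mu|\le4m_R$. Some limit on $\mu$ is necessary, because the pure bino loop grows linearly with it. For comparison, vacuum stability gives $|\mu|\lesssim2.5\,m_R$ at $t\simeq50$ in the degenerate configuration of Ref.~\cite{ANS}.
\end{itemize}

The charged lepton Yukawa matrix now has rank one and selects a unit vector $\hat n$ in the space of doublets. If leptons and sleptons are rotated together to the eigenbasis of $m^2_{\tilde L}$, the loops are flavor diagonal. Hence
\begin{equation}
-{\cal L}=y_\tau\,\tau^c\,\hat n^\dagger\big(H_1^0+H_2^{0*}E\big)\ell_L+{\rm h.c.},\qquad E=\epsilon(m_{\tilde L}^2).
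\end{equation}
The function $\epsilon$ is given by Eqs.~(10) and (16) of Ref.~\cite{BR}, with the sign convention for $\mu$ reversed:
\begin{align}
\epsilon(x)&=-P(x)+Q(x)-c,\qquad P(x)=\epsilon_0\,\mu M_2\,I(M_2^2,\mu^2,x),\nonumber\\
Q(x)&=\epsilon_1\mu M_1\left[I(M_1^2,m_R^2,x)+\tfrac12I(M_1^2,\mu^2,x)\right],\qquad
c=\epsilon_1\mu M_1I(M_1^2,m_R^2,\mu^2).
\end{align}
Here $I(x,y,z)=\int_0^\infty s\,ds/[(s+x)(s+y)(s+z)]$.

The mass term is proportional to $\hat n^\dagger(1+tE)$. The physical $\tau_L$ therefore points along the unit vector $\hat\tau\propto(1+tE)\hat n$. The coupling of $A^0$ is proportional to $\hat n^\dagger(t-E)$, and so to $\hat\tau^\dagger\cT$ with
\begin{equation}
\cT=\cT(E)=\frac{t-E}{1+tE}.
\end{equation}
The same holds for $H^0$ when $m_{A^0}\gg m_Z$. The component of $\cT\hat\tau$ along $\hat\tau$ conserves flavor and the rest violates it. Thus, to all orders in $tE$ and in the slepton mixing,
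\begin{equation}
\cR\equiv\frac{\Gamma(A^0\to\tau\mu)+\Gamma(A^0\to\tau e)}{\Gamma(A^0\to\tau\bar\tau)}
=\frac{\hat\tau^\dagger\cT^2\hat\tau}{(\hat\tau^\dagger\cT\hat\tau)^2}-1 . \label{R}
\end{equation}

\subsection{Maximal rates in the MSSM-seesaw}

We first locate the spectrum of $E$. In terms of the functions of Eq.~(\ref{defs}),
\[
MM'I(M^2,M'^2,m^2)=\big(\psi_M,(1-f_m)\psi_{M'}\big).
\]
This decreases with $m$ and lies between $0$ and $1$. By Cauchy--Schwarz with the positive weight $f_{m_+}-f_{m_-}$, its variation between $m_-$ and $m_+$ is at most $\max_M(\psi_M^2,f_{m_+}-f_{m_-})$.

As functions of $\ln s$, both $\psi_M^2$ and $f_{m_+}-f_{m_-}$ are symmetric about a single peak, at $s=M^2$ and $s=m_+m_-$ respectively. Their superlevel sets are intervals, and these overlap most when they are concentric. The maximum is therefore at $M^2=m_+m_-$, where the integral equals
\begin{equation}
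\zeta(r)=\frac{r^2-1-2r\ln r}{(r-1)^2}<1 .
\end{equation}

Reversing the sign of $\mu$ reverses that of $\epsilon$, so take $\mu>0$. We have $\epsilon_1(\mu/m_R+\frac12)\le\epsilon_0$. Hence $P$ and $Q$ both lie in $[0,\epsilon_0]$, and each varies by at most $\zeta\epsilon_0$ on $[m_-^2,m_+^2]$. Both decrease, so their difference also varies by at most $\zeta\epsilon_0$.

Since $0\le c\le\epsilon_1$, we have $\epsilon\le Q\le\epsilon_0$. For the lower bound there are two cases. If $x\le\mu^2$, then $Q\ge c$ and $\epsilon\ge-P\ge-\epsilon_0$. If $x\ge\mu^2$, then $P\le\epsilon_0(\psi_\mu^2,1-f_\mu)^{1/2}=\epsilon_0/\sqrt2$, so that $P+c<\epsilon_0$. For either sign of $\mu$, the eigenvalues of $E$ thus satisfy
\begin{equation}
|\epsilon|\le\epsilon_0,\qquad\epsilon_{\max}-\epsilon_{\min}\le\zeta\epsilon_0 . \label{range}
\end{equation}

It follows that $\cT$ is positive. Let $\cT_\pm$ be its extreme eigenvalues, and let $u=\hat\tau^\dagger\cT\hat\tau$. From $(\cT_+-\cT)(\cT-\cT_-)\ge0$ we get
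\begin{equation}
\cR\le\frac{(\cT_++\cT_-)u-\cT_+\cT_-}{u^2}-1\le\frac{(\cT_+-\cT_-)^2}{4\cT_+\cT_-}. \label{Kant}
\end{equation}
This is the classical Kantorovich inequality. Equality holds when $\hat\tau$ lies in the plane of the two extreme eigenvectors and $u=2\cT_+\cT_-/(\cT_++\cT_-)$. A suitable $\hat n$ always achieves this.

The right side of Eq.~(\ref{Kant}) increases with $\cT_+/\cT_-$. Moreover,
\[
-\frac{d\ln\cT}{d\epsilon}=\frac{1+t^2}{(1+t\epsilon)(t-\epsilon)}
\]
is positive and decreasing for $|\epsilon|\le\epsilon_0$. Under Eq.~(\ref{range}), $\cT_+/\cT_-$ is therefore largest for the interval $[-\epsilon_0,-\epsilon']$ with $\epsilon'=(1-\zeta)\epsilon_0$. We obtain
\begin{equation}
\boxed{\cR\le\frac{\zeta(r)^2\,\epsilon_0^2\,(1+t^2)^2}{4(1-t\epsilon_0)(t+\epsilon_0)(1-t\epsilon')(t+\epsilon')}.} \label{susy}
\end{equation}

For the converse, take $M_1/\mu\to\infty$, which removes the bino loops, and $\mu^2=M_2^2=m_+m_-$. The extreme eigenvalues of $E$ are then $-\epsilon_0(1\pm\zeta)/2$. With the optimal mixing in the $\mu$--$\tau$ plane, $\cR$ is at least $(1-t\epsilon_0)^2/(1-t\epsilon_0/2)^2$ times the bound. This factor is $0.79$ at $t=50$. For $r\to\infty$ the two eigenvalues tend to $-\epsilon_0$ and $0$, and the bound is saturated. \emph{The exact supremum over all spectra and mixings that obey our assumptions is therefore}
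\begin{equation}
\sup\cR=\frac{\epsilon_0^2\,(1+t^2)^2}{4t\,(t+\epsilon_0)(1-t\epsilon_0)}. \label{sup}
\end{equation}
Models with universal boundary conditions that meet the assumptions obey Eq.~(\ref{susy}), but we do not claim that they saturate it.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
$\tan\beta$&$r=\sqrt{7/3}$&$r=3$&$r\to\infty$\\\hline
10&$8.8\times10^{-6}$&$5.5\times10^{-5}$&$4.3\times10^{-4}$\\
50&$3.0\times10^{-4}$&$1.8\times10^{-3}$&$1.3\times10^{-2}$\\
60&$4.8\times10^{-4}$&$2.8\times10^{-3}$&$1.9\times10^{-2}$\\\hline
\end{tabular}
\caption{The bound (\ref{susy}) on $\cR$. The two finite values of $r$ correspond to equal diagonal slepton masses with a relative off-diagonal entry of $0.4$, as in Ref.~\cite{ACHT}, and $0.8$, as in Ref.~\cite{BR}.}
\label{t2}
\end{table}

Table~\ref{t2} answers the question left open in Ref.~\cite{ACHT}, within our assumptions. Take the typical value $BR(A^0\to\tau\bar\tau)=0.1$. For the slepton splitting used there, the branching ratio cannot exceed about $3\times10^{-5}$ at $\tan\beta=50$, or $5\times10^{-5}$ at $\tan\beta=60$. Reaching $10^{-4}$ at $\tan\beta=50$ requires doublet slepton masses that differ by more than a factor of two. With unrestricted splitting the rate can approach $1.3\times10^{-3}$, an order of magnitude above the examples of Ref.~\cite{BR}.

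\section{Conclusions}

We have bounded the one-loop LFVHD amplitude in the SM-seesaw for any number of neutrinos heavier than the Higgs boson, in terms of the three active mixings and the norm of the Yukawa matrix. With present inputs, this determines the largest $H\to\tau\mu$ and $H\to\tau e$ rates up to factors of about $1.3$ and $1.2$. The Majorana term can dominate the amplitude and invalidates the reduction to two singlets, but it can raise these maxima only slightly. We have not closed the remaining gap. Singlets lighter than the Higgs boson are not covered, and neither are two-loop corrections, which may be sizable near $\|Y_\nu\|^2=4\pi$.

In the MSSM-seesaw, the non-decoupling rates of the heavy Higgs bosons are limited by $\tan\beta$ and a single ratio of slepton masses. Under the stated assumptions, the supremum of the ratio to the $\tau\bar\tau$ channel is given by Eq.~(\ref{sup}), and it is set by the wino--higgsino loop.

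\appendix

\section{Loop functions in the SM-seesaw}

\subsection{Definitions}

Let $\av{\cdot}$ denote $\int da\,db$ over $a,b\ge0$ with $z=1-a-b\ge0$, so that $\av1=\frac12$. Define
\begin{gather*}
D(x,y)=z+ax+by-hab,\qquad\bar D=zx+1-z-hab,\\
L(x,y)=\int_0^1du\,\ln[ux+(1-u)y-hu(1-u)].
\end{gather*}
Integrating $\partial_a(a\ln D)+\partial_b(b\ln D)$ over the triangle gives
\begin{equation}
L=\tfrac12+\av{2\ln D-(1+hab)/D}. \label{ibp}
\end{equation}
With this identity, the form factors (B.1)--(B.7) of Ref.~\cite{HIM} read
\begin{align}
F_D&=\av{\frac{(x+y+xy)a-y/2}{D}}+\frac y2L,\\
F_M&=\sqrt{xy}\left[\av{\frac{(4+x+y)a-1}{2D}}+\frac L2\right],\\
F&=\av{\ln\bar D+\frac{(h-2)(1-z)-hab+xz+hx(1+z)/2}{2\bar D}}+\frac x2\Big(1-\frac{x\ln x}{x-1}\Big).
\end{align}
We have omitted the ultraviolet poles and a constant in $F$, which cancel in $V_{kl}$.

Let $D^0=ax+by$, and let $L^0$ be $L$ at $h=0$. Then
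\[
\av{\frac a{D^0}}=\frac{x-y-y\ln(x/y)}{2(x-y)^2},\qquad L^0=\frac{x\ln x-y\ln y}{x-y}-1 .
\]
Equations~(\ref{K0}) and (\ref{M0}) are the explicit forms of
\[
K^0=xy\av{\frac a{D^0}}+\frac y2\left[L^0(x,y)-L^0(0,y)\right],\qquad
F_M^0=\frac{\sqrt{xy}}2\left[(x+y)\av{\frac a{D^0}}+L^0\right].
\]

\subsection{Proof of Eq.~(\ref{phib})}

In this subsection $D=D(0,x)$, $D_1=z+bx$ and $q=1-hab/(1-z)\in[0.39,1]$. Elementary integration gives
\[
\av{\ln D_1}=\frac{x\ln x}{2(x-1)}-\frac34,\qquad \av{\ln(zx+1-z)-\frac{xz}{D_1}}=-\frac14 .
\]
Using these and Eq.~(\ref{ibp}), and exchanging $a\leftrightarrow b$ in $F_D(x,0)$, we get $\phi=\phi_1+\phi_2+\phi_3+\phi_4$ with
\begin{align*}
\phi_1&=x\av{\ln\frac D{D_1}-\frac{hab}D\Big(\frac12+\frac z{D_1}\Big)},&
\phi_2&=\av{\ln\frac{\bar D}{q(zx+1-z)}},\\
\phi_3&=\av{\frac{xz}{\bar D}\Big(\frac h4+\frac{3-h}{2q}\Big)},&
\phi_4&=\frac h4\av{\frac x{\bar D}}.
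\end{align*}
As a check, the sum approaches $\frac h4(\ln x-0.32)$ at large $x$, in agreement with Eq.~(\ref{dirac}).

For $x\ge h$ we have $D\ge bx(1-a)$, so $x\av{hab/D}\le h\av{a/(1-a)}=h/2$. Since $0\le\ln(D_1/D)\le hab/D$ and $z\le D_1$, it follows that $-5h/4\le\phi_1\le0$.

The other three terms are nonnegative, because $\bar D=zx+q(1-z)$. They obey
\begin{gather*}
\phi_2\le-\av{\ln q}\le1.55\av{1-q}=1.55\,\frac h{18}<0.21,\qquad
\phi_3\le\frac12\Big(\frac h4+\frac{3-h}{0.78}\Big)<0.68,\\
\phi_4\le\frac h4\int_0^1\frac{x\,dz}{zx+0.39}\le\frac h4\ln3x .
\end{gather*}
Hence $-5h\le4\phi\le h\ln14x$. As $\ln150>5$, Eq.~(\ref{phib}) follows.

\subsection{Proof of Eq.~(\ref{remb})}

Let $x,y\ge h$, $\Delta=\av{a/D-a/D^0}$ and $\delta L=L-L^0$. Then
\begin{align*}
K-K^0={}&xy\Delta+y\av{\Big(a-\frac12\Big)\Big(\frac1D-\frac1{D(0,y)}\Big)}
+x\av{\frac aD-\frac a{D(x,0)}}\\
&+\frac y2\left[\delta L(x,y)-\delta L(0,y)\right],\\
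F_M-F_M^0={}&\sqrt{xy}\left[\av{\frac{2a-1/2}D}+\frac{x+y}2\Delta+\frac{\delta L}2\right].
\end{align*}
We need four estimates.

(i) Since $hab\le h(a+b)/4\le D^0/4$, we have $D\ge\frac34D^0$. Also $|D-D^0|\le z+hab$. Substituting $a=(1-z)u$ and $b=(1-z)(1-u)$,
\[
xy|\Delta|\le\frac43\int_0^1du\,\frac{xy\,[u/2+hu^2(1-u)/3]}{[ux+(1-u)y]^2}\le\frac43\Big(\frac12+\frac{4h}{81}\Big)<0.83 .
\]
Likewise $\av{1/D}\le\frac43\ln(x/y)/(x-y)\le4/(3\sqrt{xy})$.

(ii) Both $\delta L(x,y)$ and $\delta L(0,y)$ are negative and at least $\int_0^1du\ln(1-hu/y)\ge-h/y$. By symmetry in $x$ and $y$, $|\delta L(x,y)|\le h/\sqrt{xy}$.

(iii) Since $D\ge D(x,0)\ge ax(1-b)$, the third term of $K-K^0$ has modulus at most $\av{1/(1-b)}=1$.

(iv) Since $D\ge D(0,y)$, the second term has modulus at most $N/2$, where
\[
N=y\av{\frac1{D(0,y)}}=y\int_0^1da\,\kappa(y-ha),\qquad\kappa(Y)=\frac{\ln Y}{Y-1}\le\frac1{\sqrt Y}.
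\]
For $y\le25$ we use $y-ha\ge y(1-a)$ and get $N\le2\sqrt y\le10$. For $y\ge25$ we use that $\kappa$ decreases and get $N\le y\kappa(y-h)\le1.16\ln y$. The tangent bound $\ln y\le7.22+\sqrt y/50$ then gives $N\le10+\sqrt y/40$ in both cases.

Together these estimates give
\[
|K-K^0|\le8.1+\frac{\sqrt y}{80},\qquad
|F_M-F_M^0|\le3.3+\frac{0.83}{2\sqrt h}(\sqrt x+\sqrt y),
\]
which imply Eq.~(\ref{remb}).

\section{Proof of Eq.~(\ref{dineq})}

Let $\gamma=f_M-f_\Lambda$ and $d=\|\gamma\|^2$. Since $\gamma$ vanishes at $s=0$ and at infinity, $(\gamma,s\gamma')=0$. Hence $(\gamma,\cD\gamma)=3d$ and $\|\cD\gamma\|^2=9d+4\|s\gamma'\|^2$.

Put $T=(M^2-\Lambda^2)/(M^2+\Lambda^2)$. We have $s\gamma'=\psi_\Lambda^2-\psi_M^2$, $\|\psi_M^2\|^2=\frac16$ and $\psi_M^2\psi_\Lambda^2=\gamma^2(1-T^2)/(4T^2)$. Therefore
\[
4\|s\gamma'\|^2=\frac43-\frac{2(1-T^2)}{T^2}\,d .
\]
This is at most $\frac45d$ exactly when $d\ge\frac23T^2/(1-\frac35T^2)$. The latter holds term by term, because $d=2\sum_{j\ge1}T^{2j}/(2j+1)$ and the ratio of successive coefficients is at least $\frac35$. Thus $\|\cD\gamma\|^2\le\frac{49}5d$.

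Finally, for $z\ge1$ the inequality $d(z)\le\frac12+\frac z{24}$ is equivalent to $\chi(z)\ge0$, where
\[
\chi(z)=\frac{(z-1)(z+60)}{24(z+1)}-\ln z,\qquad
\chi'(z)=\frac{z^3-22z^2+71z-24}{24z(z+1)^2}.
\]
The cubic takes the values $-24,\,26,\,-42,\,242$ at $z=0,\,1,\,18,\,19$. So $\chi$ rises from $\chi(1)=0$, and its only later minimum lies in $(18,19)$. On that interval the cubic increases, which gives $\chi'>-3\times10^{-4}$. Since $\chi(18)=\frac{221}{76}-\ln18>0.017$, the minimum is positive.

\end{document}
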